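\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Close Roots of Sums of Products of Fewnomials]{Optimal Exponents for the Number of Close Roots of Sums of Products of Fewnomials}
\author{Claude}
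\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a sum of $m$ products of $r$ real univariate polynomials, each with at most $t$ terms. Expanding $P$ and applying Descartes' Rule gives fewer than $mt^r$ positive roots. We prove that the exponent $r$ is optimal even if one counts only the roots within distance $D^{-A}$ of the point $1$, where $D$ bounds the degree and $A$ is any constant. More precisely, an expression of size $D^{o(1)}$ can have $D^{1-\eps}$ roots in such an interval. In $n$ variables it can define a hypersurface with $D^{n(1-\eps)}$ compact connected components in a cube of that side length. Thus Koiran's real $\tau$-conjecture, recently disproved by means of widely spaced roots, fails even on sets where every monomial is nearly constant. The main new ingredient is a superoscillating exponential sum with equally spaced exponents whose coefficients are sums with a polynomial phase of bounded degree.
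\end{abstract}

\keywords{Exponential Sum, Descartes' Rule, Connected Component, Real $\tau$-Conjecture, Superoscillation}

\maketitle

\section{Introduction}

Fewnomial Theory asks how far the length of a formula for a real polynomial $f$ limits the number of connected components, or \emph{pieces}, of its zero set $Z_+(f)$ in the positive orthant. Descartes' Rule answers this for a sum of monomials in one variable. Khovanskii \cite{Kho} proved bounds in all dimensions, and these were later sharpened in \cite{BS,BHT}. For $n$ variables and $n+3$ terms, Deng, Rojas, and Russell \cite{DRR} found the optimal bound of three pieces.

One motivation for this work is computational complexity, and there one needs bounds for a slightly richer kind of formula. An \emph{$(m,r,t)$-presentation} of a polynomial $P$ is an identity
\[
P=\sum_{i=1}^{m}\prod_{j=1}^{r}f_{ij}
\]
in which each polynomial $f_{ij}$ has at most $t$ terms. Its \emph{size} is $mrt$, and its \emph{degree} is the largest degree of the $m$ products. Koiran's real $\tau$-conjecture \cite{Koi} predicted that a nonzero univariate $P$ has a number of real roots polynomial in the size. This would have implied superpolynomial lower bounds for the permanent. The prediction is correct for random coefficients \cite{BB}. However, Frijio \cite{Fri} recently disproved it, with polynomials having $N$ positive roots and presentations of size $\exp(O(\log N/(\log\log N)^{1/4}))$.

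The roots exhibited in \cite{Fri} lie one in each interval $(16^j,16^{j+1})$. They arise as in Viro's method, because different monomials dominate at different scales. This leaves open a \emph{local} Descartes' Rule. If the degree is below $D$, then all monomials are nearly equal on an interval about $1$ of length much less than $1/D$, so this mechanism is unavailable there. Can a small presentation still have many roots in such an interval? The limiting form of the question concerns the multiplicity of a nonzero root. That quantity was linked to the real $\tau$-conjecture by Hrube\v{s} \cite{Hru} and studied further by Koiran and Skomra \cite{KS}.

We show that restricting to an interval of polynomially small length gains essentially nothing.\footnote{All $O$-constants and $o(1)$ terms may depend on the parameters declared to be fixed. They never depend on $D$ or on the coefficients of any polynomial.}

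\begin{thm}\label{Thm::Main}
Fix $\eps\in(0,1)$ and $A\ge1$. For every sufficiently large power of two $D$ there is a nonzero $P\in\R[X]$ with at least $D^{1-\eps}$ distinct roots in $[1,1+D^{-A}]$ that has the following real presentations, each of degree less than $D$.
\begin{enumerate}
\item A presentation of size
$\exp\Big(O\Big(\log D\,\sqrt{\tfrac{\log\log\log D}{\log\log D}}\Big)\Big)=D^{o(1)}$.
\item For each fixed $r\ge2$, an $(m,r,t)$-presentation with $m\le D^{o(1)}$ and $t\le D^{1/r+o(1)}$.
\end{enumerate}
\end{thm}

The roots come from strict sign changes, so a small perturbation makes either presentation rational while keeping the lower bound on their number. The exponents in the theorem cannot be improved.

\begin{exa}\label{Ex::Optimal}
A nonzero polynomial with an $(m,r,t)$-presentation has fewer than $mt^r$ positive roots in total. In part (2) this bound is $D^{1+o(1)}$, while $D^{1-\eps}$ roots lie in one very short interval.

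For $r=2$, write $4fg=(f+g)^2-(f-g)^2$. We obtain a weighted sum of squares with $s\le D^{1/2+o(1)}$ terms in all, and with at least $s^{2-3\eps}$ roots in $[1,1+D^{-A}]$. No such sum has more than $s^2$ positive roots. The sum-of-squares version of the real $\tau$-conjecture \cite{Dut} predicted $O(s)$ real roots. \dia
\end{exa}

A hypersurface of degree $O(D)$ in $\R^n$ has $O(D^n)$ pieces when $n$ is fixed \cite{Mil}. Presentations of subpolynomial size nearly reach this order inside a very small cube.

\begin{cor}\label{Cor::Pieces}
Fix $n\ge1$, $\eps\in(0,1)$ and $A\ge1$. For every sufficiently large power of two $D$ there is an $f\in\R[X_1,\dots,X_n]$, of degree less than $D$ in each variable and with a presentation of size $D^{o(1)}$, such that $Z_+(f)$ has at least $D^{n(1-\eps)}$ compact pieces inside $[1,1+D^{-A}]^n$.
\end{cor}

\begin{rem}
Our results concern presentations. They do not improve the known upper or lower bounds for $n$-variate $(n+k)$-nomials. Nor do they decide whether a nonzero root can have \emph{exact} multiplicity superpolynomial in the size. They do show that a polynomial bound on multiplicity cannot come from bounding the number of zeros in a disc of radius $D^{-A}$. For ordinary exponential sums that method works, by Tijdeman's theorem \cite{Tij}. \dia
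\end{rem}

The proof has an algebraic part and an analytic part. Section \ref{Sec::Phases} shows that every sum $\sum e^{\Phi(a_1,a_2,a_3)}X^{a_1}$ over a box of integers has a small presentation, provided the polynomial $\Phi$ has bounded degree. This part follows \cite{Fri}, which treats the quadratic phase. The separation identity, the contraction of networks and the encoding of digits are all taken from there, and \cite{Fri} in turn points to related constructions in \cite{Cla,Ger,OAI}. We give full proofs, including a shorter one of the separation identity. Our better bound on the size comes only from bookkeeping.

The main new step is in Section \ref{Sec::Close}. We start from the superoscillating integrals studied by Berry \cite{Ber}, following Aharonov. In these, a frequency $k(u)$ is bounded for real $u$ but is very large at a nearby complex point. The values $k(u)$ do not lie in a lattice, and the cancellation is so severe that they cannot simply be rounded. We instead impose the equation $v=k(u)$, with its denominator cleared, by a Gaussian in a lattice variable $v$. The phase is then a polynomial, and the error is exponentially small. A pole of high order in $k$ gives the optimal exponent.

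\section{Preliminaries}

For a complex polynomial $S$, we write $\re S$ for the polynomial whose coefficients are the real parts of those of $S$. The imaginary unit is $\ii$.

\subsection{Real and Complex Presentations}

\begin{lem}\label{Lem::Real}
If $S$ has a complex $(m,r,t)$-presentation of degree less than $D$, then $\re S$ has a real $(2^rm,r,t)$-presentation of degree less than $D$.
\end{lem}
\begin{proof}
Split each factor into its real and imaginary parts, expand, and keep the real summands. The support of each part is contained in that of the factor.
\end{proof}

\subsection{Networks Labelled by Partitions}

Let $\cP(w)$ be the set of partitions of the integer $w\ge0$, and put $p(w)=|\cP(w)|$. We write $|\pi|=w$ for $\pi\in\cP(w)$. The following facts are classical.

\begin{lem}\label{Lem::Partitions}
The function $p$ is nondecreasing, $p(w)\le e^{3\sqrt w}$, and $p((\lambda+1)^2)\ge2^\lambda$ for every integer $\lambda\ge0$.
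\end{lem}
\begin{proof}
Appending a part equal to $1$ is injective. For $y>0$, Euler's product gives
\[
\log p(w)\le yw+\sum_{j\ge1}\frac{1}{j(e^{jy}-1)}\le yw+\frac{\pi^2}{6y},
\]
and for $w\ge1$ we take $y=w^{-1/2}$. Finally, distinct subsets of $\{2,\dots,\lambda+1\}$, padded with ones, give distinct partitions of $(\lambda+1)^2$.
\end{proof}

A \emph{network of shape $(K,\nu)$} has $K$ vertices and, for each ordered pair of vertices (equal or not), $\nu$ edges from the first to the second, numbered $1,\dots,\nu$. Each edge has two ends and an integer \emph{weight} $w\ge0$. Its possible \emph{labels} are the elements of $\cP(w)$. The \emph{total weight} is the sum of the edge weights.

Each vertex $v$ has a nonempty finite \emph{exponent set} $\cE_v\subset\Z_{\ge0}$ and a \emph{table}. The table assigns a polynomial in $\C[X]$, with support in $\cE_v$, to each labelling of the edge ends at $v$. The \emph{value} of the network is the sum, over all labellings in which the two ends of every edge agree, of the product of the $K$ table entries.

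By Lemma \ref{Lem::Partitions} and the Cauchy--Schwarz inequality, if there are $E$ edges and the total weight is at most $W$, then
\begin{equation}\label{Eq::Labellings}
\text{the value is a sum of at most } e^{3\sqrt{EW}} \text{ products of table entries.}
\end{equation}

\subsection{Sampling Analytic Functions}

We will use the standard error bound for the trapezoidal rule (see \cite{TW}).

\begin{lem}\label{Lem::Sampling}
Let $h$ be holomorphic near the strip $|\im u|\le\eta$, and suppose $|h(u)|=O(e^{-c(\re u)^2})$ in this strip for some $c>0$. If $\int_\R|h(y\pm\ii\eta)|\,dy\le C$, then for every $M>0$,
\[
\Big|\frac1M\sum_{u\in\frac1M\Z}h(u)-\int_\R h(u)\,du\Big|\le\frac{2C}{e^{2\pi\eta M}-1}.
\]
\end{lem}
\begin{proof}
By Poisson summation, the difference is $\sum_{l\ne0}\int_\R h(u)e^{2\pi\ii Mlu}\,du$. Moving the $l$-th integral to the line $\im u=\eta\operatorname{sign}(l)$ bounds it by $Ce^{-2\pi\eta M|l|}$.
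\end{proof}

\section{Small Presentations for Sums with Polynomial Phases}\label{Sec::Phases}

We first show that two edges can be traded for one without increasing the weight on average. Since the logarithm of the number of labels grows only like the square root of the weight, this reduces the number of labellings. The next lemma is a variant of \cite[Lemma 3.1]{Fri}.

\begin{lem}\label{Lem::Separation}
Let $w_0,w_1\ge0$ be integers and $L=w_0+w_1$. There are real functions $F_0,\dots,F_{4L}$ of $a,c\in\cP(w_0)$ and $b,d\in\cP(w_1)$ such that
\[
\mathbf 1_{a=c}\,\mathbf 1_{b=d}=\sum_{s=0}^{4L}F_s(a,b,c,d)
\]
and the following hold, where $s'=4L-s$.
\begin{enumerate}
\item As a matrix with rows $(a,b)$ and columns $(c,d)$, the function $F_s$ has rank at most $(s+2)\,p(\floor{s/2})$.
\item As a matrix with rows $(a,d)$ and columns $(b,c)$, it has rank at most $(s'+2)\,p(\floor{s'/2})$.
\end{enumerate}
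\end{lem}

\begin{proof}
Let $\sigma,\tau$ be indeterminates. Place the partitions $a,b,c,d$ at the points $0,\tau,\sigma+\tau,\sigma$ respectively, and regard all their parts as distinguishable. To a part $j$ at the point $z$ and a part $l$ at another point $z'$, attach the factor
\begin{equation}\label{Eq::Pair}
[\xi^j\eta^l]\Big(-\log\Big(1+\frac{\xi-\eta}{z-z'}\Big)\Big)
=\frac{(-1)^j\gamma_{jl}}{(z-z')^{j+l}},
\qquad \gamma_{jl}=\frac{(j+l-1)!}{j!\,l!}.
\end{equation}
Here brackets denote coefficient extraction. The factor does not depend on the order of the two parts.

Let $H$ be the sum, over all perfect matchings of the parts with no pair inside a single partition, of the product of the factors \eqref{Eq::Pair}. The sizes of all the parts add up to $2L$. So each summand is a constant times
\[
\tau^{-e_1}\sigma^{-e_2}(\sigma+\tau)^{-e_3}(\sigma-\tau)^{-e_4},
\]
where the $e_j$ are nonnegative with sum $2L$, and $e_3\le2w_0$, $e_4\le2w_1$. Therefore
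\[
\widetilde H=\sigma^{2L}\tau^{2L}(\sigma+\tau)^{2w_0}(\sigma-\tau)^{2w_1}H
=\sum_{s=0}^{4L}H_s(a,b,c,d)\,\tau^s\sigma^{4L-s}
\]
is a homogeneous polynomial of degree $4L$.

Evaluate $\widetilde H$ at $(\sigma,\tau)=(1,-1)$. Only the summands with $e_3=2w_0$ survive. In these, the parts of $a$ are matched bijectively with those of $c$, and hence the parts of $b$ with those of $d$. Thus
\[
\sum_s(-1)^{s+L}H_s=G_{w_0}(a,c)\,G_{w_1}(b,d),
\]
where $G_w(a,c)$ is the sum of $\prod\gamma_{jl}$ over all bijections between the parts of $a$ and of $c$.

The numbers $\gamma_{jl}=\int_0^\infty\frac{y^j}{j!}\frac{y^l}{l!}e^{-y}\frac{dy}{y}$ are the inner products of linearly independent vectors. The matrix $G_w$ is the Gram matrix of distinct monomials in these vectors, for the induced inner product on the symmetric algebra. So $G_w$ is invertible. Define $F_s$ by applying $G_{w_0}^{-1}$ to the index $c$, and $G_{w_1}^{-1}$ to the index $d$, of $(-1)^{s+L}H_s$. This gives the required identity and changes neither of the two ranks. It remains to bound the ranks of $H_s$.

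Set $\sigma=1$. Multiplying $H$ by $\tau^{2L}$ amounts to multiplying each factor \eqref{Eq::Pair} by $\tau^{j+l}$. A pair joining $a$ to $b$, or $c$ to $d$, then contributes a constant. Any other pair, which we call \emph{crossing}, joins a part $j$ at $\alpha\tau$ to a part $l$ at $1+\beta\tau$, with $\alpha,\beta\in\{0,1\}$. It contributes
\[
[\xi^j\eta^l]\big(-\log(1+\tau(\beta+\eta)-\tau(\alpha+\xi))\big)
=\sum_{\mu,\mu'\ge1}(-1)^{\mu'}\gamma_{\mu\mu'}\,\tau^{\mu+\mu'}\,
[\xi^j](\alpha+\xi)^\mu\;[\eta^l](\beta+\eta)^{\mu'}.
\]
Expand all crossing pairs in this way. Let $\pi$ and $\pi'$ be the partitions formed by the indices $\mu$ and $\mu'$ respectively. Once the crossing parts and their indices are chosen on each side, the sum over all ways of pairing them is a permanent $C_{\pi\pi'}$ that depends only on $\pi$ and $\pi'$. All other choices concern one side only. Hence, as a power series in $\tau$,
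\[
\tau^{2L}H=\sum_{\pi,\pi'}C_{\pi\pi'}\,\tau^{|\pi|+|\pi'|}\,U_\pi(a,b)\,V_{\pi'}(c,d)
\]
for some real functions $U_\pi,V_{\pi'}$.

Now $\widetilde H$ is this series times $(1+\tau)^{2w_0}(1-\tau)^{2w_1}$. So $H_s$ is a linear combination of products $U_\pi V_{\pi'}$ with $|\pi|+|\pi'|\le s$. In each product, one of the two partitions has size at most $s/2$. Grouping the products by that partition shows that the rank is at most
\[
2\sum_{w\le s/2}p(w)\le(s+2)\,p(\floor{s/2}).
\]
This proves (1). Exchanging $\sigma$ with $\tau$ and $b$ with $d$ proves (2).
\end{proof}

We now apply the identity to all edges at once, as in \cite[Lemma 4.1]{Fri}.

\begin{lem}\label{Lem::Contraction}
Consider a network of shape $(q^2,\nu)$, where $q$ and $\nu$ are even, with $E$ edges and total weight at most $W$. Its value is the sum of the values of at most $(4W+2)^E$ networks of shape $(q,\nu q^2/2)$. Each of these has $E/2$ edges and total weight at most $W$. In each, the vertices correspond to disjoint blocks of $q$ old vertices, and the exponent set of a block is the Minkowski sum of its old exponent sets.
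\end{lem}

\begin{proof}
Arrange the vertices in a $q\times q$ array. For $1\le h\le\nu/2$, pair edge number $2h-1$ from $(i,j)$ to $(k,l)$ with edge number $2h$ from $(i,l)$ to $(k,j)$. Every edge lies in exactly one pair. Write $a,c$ for the labels at the source and target of the first edge, and $b,d$ for those of the second. Then $a,b$ belong to row $i$ and $c,d$ to row $k$. Also $a,d$ belong to column $j$ and $b,c$ to column $l$.

Write the value as a sum over independent labels of all ends, with a factor $\mathbf 1_{a=c}\mathbf 1_{b=d}$ for each pair. Expand these factors by Lemma \ref{Lem::Separation}, and fix one index $s$ for each pair. Summing over the pairs gives $\sum s/2+\sum s'/2\le2W$, so one of these two sums is at most $W$.

Suppose it is the first. By Lemma \ref{Lem::Separation}(1), each $F_s$ is a sum of $s+2$ functions of the form
\[
\sum_{\pi\in\cP(\floor{s/2})}U(\pi,a,b)\,V(\pi,c,d).
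\]
Fix one such function for each pair. Take the rows as new vertices, and replace the pair by an edge from row $i$ to row $k$ of weight $\floor{s/2}$, with label $\pi$. To define the table of a row, multiply its old table entries by the factors $U,V$ attached to it, and sum over the labels of the old ends in that row. Each old end occurs in only one row. So, by distributivity, the value of the new network is exactly the summand that we fixed. There are $\nu q^2/2$ edges from any row to any row, and the claim about exponent sets is clear.

If the second sum is at most $W$, use columns and Lemma \ref{Lem::Separation}(2) instead. For each of the $E/2$ pairs we made at most $(4W+1)(4W+2)$ choices, which gives the stated count.
\end{proof}

\begin{prop}\label{Prop::Phase}
Fix an even integer $g\ge2$. Let $D=2^\ell$ be sufficiently large, and let $\Phi$ be any complex polynomial in three variables of degree at most $g$. Then
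\[
S(X)=\sum_{a\in\{0,\dots,D-1\}^3}e^{\Phi(a)}X^{a_1}
\]
has a complex $(m,R,t)$-presentation of degree less than $D$, where
\[
\sqrt{\log_2\ell}<R\le\log_2\ell,\qquad
t\le2^{(\ell+\sqrt\ell)/R},\qquad
\log m=O\Big(\ell\sqrt{\tfrac{\log\log\ell}{\log\ell}}\Big).
\]
\end{prop}

\begin{proof}
Among the numbers $2^{2^h}$ with $h\ge0$ an integer, let $K$ be the largest with $K^4\le\ell$, and let $R$ be the largest with $R\le\log_2\ell$. Then $K^8>\ell$ and $R^2>\log_2\ell$, and $R<K$ for large $\ell$. Put $\beta=\lceil\ell/K^2\rceil$ and $B=2^\beta$.

\textbf{Step 1: Encoding $S$ as a network.}
Write $a\in\{0,\dots,D-1\}^3$ in base $B$ as
\[
a=\sum_{0\le v,j<K}B^{v+Kj}a_{vj},\qquad a_{vj}\in\{0,\dots,B-1\}^3 .
\]
Because $D$ is a power of two, the digits vary independently, each over its own allowed set. Define vectors of polynomials
\[
Y_v(Z)=\sum_{j<K}a_{vj}Z^j,\qquad Y(Z)=\sum_{v<K}B^vY_v(Z).
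\]
Then $a=Y(B^K)$, and $\Phi(Y(Z))$ has degree less than $gK$. By Lagrange interpolation there are constants $c_z$, independent of $a$, with
\begin{equation}\label{Eq::Interpolation}
\Phi(a)=\sum_{z=0}^{gK-1}c_z\,\Phi(Y(z)).
\end{equation}
For these $z$, the coordinates of $Y_v(z)$ are integers in $[0,2^\lambda)$, where $\lambda=\beta+\lceil K\log_2(gK)\rceil$. By Lemma \ref{Lem::Partitions} we may identify these integers with distinct elements of $\cP((\lambda+1)^2)$.

Take a network of shape $(K,3g)$ on the vertices $0,\dots,K-1$, with every weight equal to $(\lambda+1)^2$. The edges from $v$ to $v'$ are meant to carry the three coordinates of $Y_v(z)$, for the $g$ values $z\equiv v'\pmod K$.

The table entry at $v$ is zero unless two conditions hold: all labels at $v$ represent integers, and the outgoing labels are the values of some allowed $Y_v$. This $Y_v$ is then unique, since its degree is less than $K$. The incoming labels determine a vector $\sum_{v'}B^{v'}Y_{v'}(z)$ for each $z\equiv v\pmod K$, which we again call $Y(z)$. The entry is
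\[
X^{B^v\,Y_v(B^K)_1}\,\exp\Big(\sum_{z\equiv v}c_z\,\Phi(Y(z))\Big),
\]
where the subscript $1$ denotes the first coordinate. The labellings with nonzero product correspond bijectively to the vectors $a$. By \eqref{Eq::Interpolation}, the value of the network is $S$.

Let $\cE_v$ consist of the exponents just displayed. Then $|\cE_v|\le B^K$ and $\sum_v\max\cE_v=D-1$. The network has $E=3gK^2=O(\sqrt\ell)$ edges and total weight $W=E(\lambda+1)^2$. So
\[
\sqrt{EW}=E(\lambda+1)=O(\ell+K^3\log K)=O(\ell).
\]

\textbf{Step 2: Contraction.}
Apply Lemma \ref{Lem::Contraction} repeatedly until $R$ vertices remain. Its parity hypotheses hold at every stage. The number $J$ of stages satisfies $2^J=\log K/\log R$. Since the number of edges halves each time, we obtain at most $(4W+2)^{2E}$ networks. Each has $2^{-J}E$ edges and total weight at most $W$. By \eqref{Eq::Labellings}, $S$ is a sum of $m$ products of $R$ table entries, where
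\[
\log m\le2E\log(4W+2)+3\sqrt{EW\,\frac{\log R}{\log K}}
=O\Big(\ell\sqrt{\tfrac{\log\log\ell}{\log\ell}}\Big).
\]
Each final exponent set is a sum of $K/R$ of the original ones. It therefore has at most $B^{K^2/R}\le2^{(\ell+\sqrt\ell)/R}$ elements. The blocks are disjoint, so every product has degree at most $D-1$.
\end{proof}

\section{Exponential Sums with Many Close Roots}\label{Sec::Close}

Proposition \ref{Prop::Phase} places no restriction on the coefficients of $\Phi$. We now choose them so that an exponential sum with real exponents in $[-2,2)$ oscillates like $e^{\pm\ii\omega x}$ for a very large $\omega$.

Fix $\eps$ and $A$ as in Theorem \ref{Thm::Main}, and fix an odd integer $d\ge1$ with $(d+1)\eps/2\ge A$. For a large power of two $D$, set
\[
M=\frac D4,\quad \Lambda=\frac M{5^d},\quad \delta=D^{-\eps/2},\quad \alpha=1-2\delta,\quad
\omega=\Big(\frac{\alpha}{1-\alpha^2}\Big)^d,\quad \rho=\frac{\Lambda\delta^{d+1}}4 .
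\]
We may assume that $\delta\le1/4$ and that $\Lambda$ is large. Then
\begin{equation}\label{Eq::Parameters}
\alpha\ge\tfrac12,\qquad \omega\ge(6\delta)^{-d},\qquad \delta^{d+1}\le D^{-A},\qquad \rho\le1 .
\end{equation}

Define
\[
Q(u)=(1+u^2)^d,\qquad k(u)=\frac{u^d}{Q(u)},\qquad
\cK(u)=\exp\big(\ii\Lambda(u-\ii\alpha)-\Lambda(u-\ii\alpha)^2\big).
\]
Then $|k(u)|\le1/2$ for real $u$, whereas $k(\ii\alpha)=\pm\ii\omega$. For real $y,\eta$ we have
\begin{equation}\label{Eq::Kernel}
|\cK(y+\ii\eta)|=\exp\big(\Lambda\big[(\alpha-\eta)+(\alpha-\eta)^2-y^2\big]\big).
\end{equation}

Let $I=\frac1M\Z\cap[-2,2)$, a set of $D$ points. Our exponential sum is
\begin{equation}\label{Eq::T}
T(x)=\frac1{M^2}\sum_{u,v\in I}\ \sum_{j=0}^{D-1}
\cK(u)\,\exp\big(-\ii j(u-\ii\alpha)-2\Lambda(Q(u)v-u^d)^2\big)\,e^{xv}.
\end{equation}
The sum over $v$ will produce the frequency $k(u)$. The sum over $j$ will produce a simple pole at $\ii\alpha$, and the sum over $u$ will pick out its residue.

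For the rest of this section, $x\in[0,\rho]$, and all estimates are uniform in $x$. Put
\[
\psi_x(u)=\frac1{Q(u)}\exp\Big(xk(u)+\frac{x^2}{8\Lambda Q(u)^2}\Big),
\qquad
h_x(u)=\frac{\cK(u)\,\psi_x(u)}{1-e^{-\ii(u-\ii\alpha)}}.
\]
The function $\psi_x$ is holomorphic for $|\im u|<1$, and it is $O(1)$ for $|\im u|\le1/4$.

\begin{lem}\label{Lem::Integral}
We have $\displaystyle\sqrt{2\Lambda/\pi}\;T(x)=\int_\R h_x(u)\,du+O(e^{-\Lambda})$.
\end{lem}

\begin{proof}
\textbf{The sum over $v$.}
Fix $u\in I$ and write $Q=Q(u)$, $k=k(u)$, so that $1\le Q\le5^d$. Let
\[
G(v)=\exp\big(xv-2\Lambda Q^2(v-k)^2\big).
\]
Completing the square gives $\int_\R G=\sqrt{\pi/(2\Lambda)}\,\psi_x(u)$.

With $\eta=5^{-d}$ we have $Q\eta\le1$, and so $\int_\R|G(y\pm\ii\eta)|\,dy=O(e^{2\Lambda})$. Also $\eta M=\Lambda$. Hence the sampling error in Lemma \ref{Lem::Sampling} is $O(e^{(2-2\pi)\Lambda})=O(e^{-4\Lambda})$.

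For real $v$ with $|v|\ge2$ we have $|v-k|\ge\frac34|v|$, and so $G(v)\le\exp(|v|-\frac98\Lambda v^2)$. Discarding these points from the Riemann sum costs a further $O(e^{-4\Lambda})$. Thus
\[
\frac1M\sum_{v\in I}G(v)=\sqrt{\frac\pi{2\Lambda}}\,\psi_x(u)+O(e^{-4\Lambda}).
\]

\textbf{The sum over $j$.}
For real $u$, the ratio $e^{-\ii(u-\ii\alpha)}$ has modulus $e^{-\alpha}\le e^{-1/2}$. Also $\alpha D\ge10\Lambda$. So the geometric sum is $O(1)$, and it equals $(1-e^{-\ii(u-\ii\alpha)})^{-1}+O(e^{-10\Lambda})$. By \eqref{Eq::Kernel}, $|\cK|\le e^{2\Lambda}$ on $\R$. Combining these estimates gives
\[
T(x)=\sqrt{\frac\pi{2\Lambda}}\cdot\frac1M\sum_{u\in I}h_x(u)+O(e^{-2\Lambda}).
\]

\textbf{The sum over $u$.}
In the strip $|\im u|\le1/4$, the denominator of $h_x$ has modulus at least $1-e^{-1/4}$. So $h_x$ is holomorphic near this strip, and \eqref{Eq::Kernel} gives $|h_x(u)|=O(e^{\Lambda(3-(\re u)^2)})$ there. By Lemma \ref{Lem::Sampling} and $M\ge5\Lambda$, the sampling error is $O(e^{3\Lambda-\pi M/2})=O(e^{-4\Lambda})$.

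On $\R$ we have $|h_x(u)|=O(e^{\Lambda(2-u^2)})$. So discarding the points with $|u|\ge2$ costs $O(e^{-2\Lambda})$. The lemma follows, since $\sqrt\Lambda\,e^{-2\Lambda}=O(e^{-\Lambda})$.
\end{proof}

\begin{lem}\label{Lem::Residue}
We have $\displaystyle\int_\R h_x(u)\,du=2\pi\,\psi_x(\ii\alpha)+O(\delta^{-d-1}e^{-\Lambda\delta/4})$.
\end{lem}

\begin{proof}
In the strip $0\le\im u\le1-\delta$ we have $|u-\ii|\ge\delta$ and $|u+\ii|\ge1$. Hence $|Q(u)|\ge\delta^d$. From $\frac{u}{1+u^2}=\frac12\big(\frac1{u-\ii}+\frac1{u+\ii}\big)$ we also get $|k(u)|\le\delta^{-d}$. By the choice of $\rho$, throughout this strip
\begin{equation}\label{Eq::PsiBound}
|\psi_x(u)|\le\delta^{-d}\exp\Big(\frac{\Lambda\delta}4+\frac{\Lambda\delta^2}{128}\Big)\le\delta^{-d}e^{\Lambda\delta/2}.
\end{equation}

The poles of $h_x$ in the strip are the points $u_l=\ii\alpha+2\pi l$ for $l\in\Z$, with residues $\cK(u_l)\psi_x(u_l)/\ii$. Integrate around rectangles whose vertical sides lie over odd multiples of $\pi$. On those sides the denominator of $h_x$ is at least $1$, so their contributions tend to zero. We obtain
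\[
\int_\R h_x=2\pi\sum_{l\in\Z}\cK(u_l)\psi_x(u_l)+\int_{\R+\ii(1-\delta)}h_x .
\]

The term $l=0$ is $2\pi\psi_x(\ii\alpha)$. Since $|\cK(u_l)|=e^{-4\pi^2l^2\Lambda}$, the other terms add up to $O(\delta^{-d}e^{-\Lambda})$.

On the upper line we have $\im u=\alpha+\delta$. There the denominator of $h_x$ has modulus at least $e^\delta-1\ge\delta$, and \eqref{Eq::Kernel} gives
\[
|\cK(y+\ii(1-\delta))|=e^{-\Lambda(\delta-\delta^2+y^2)}\le e^{-3\Lambda\delta/4}e^{-\Lambda y^2}.
\]
Together with \eqref{Eq::PsiBound}, this bounds the last integral by $O(\delta^{-d-1}e^{-\Lambda\delta/4})$.
\end{proof}

\begin{prop}\label{Prop::Signs}
For sufficiently large $D$, the number $\re T(\pi l/\omega)$ is nonzero and has sign $(-1)^l$ for every integer $l$ with $0\le l\le N$, where $N=\floor{\rho\omega/\pi}$. Moreover, $N\ge cD^{1-\eps/2}$ for a constant $c>0$.
\end{prop}

\begin{proof}
The product $\Lambda\delta$ is a constant multiple of $D^{1-\eps/2}$, while $\delta^{-d-1}$ is a fixed power of $D$. So Lemmas \ref{Lem::Integral} and \ref{Lem::Residue} give
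\[
\sqrt{2\Lambda/\pi}\;T(x)=2\pi\,\psi_x(\ii\alpha)+o(1).
\]
Put $Q_0=Q(\ii\alpha)=(1-\alpha^2)^d\in(0,1)$. Then
\[
\psi_x(\ii\alpha)=Q_0^{-1}\exp\Big(\frac{x^2}{8\Lambda Q_0^2}\Big)\cdot e^{\pm\ii\omega x}.
\]
The factor in front of $e^{\pm\ii\omega x}$ is real and at least $1$. This determines the signs. Finally, \eqref{Eq::Parameters} gives $\rho\omega\ge\Lambda\delta/(4\cdot6^d)$, which yields the bound on $N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm::Main}]
In \eqref{Eq::T}, substitute $v=a_1/M-2$, $u=a_2/M-2$ and $j=a_3$. Then $a$ ranges over $\{0,\dots,D-1\}^3$, and
\[
T(x)=M^{-2}e^{-2x}S(e^{x/M}),\qquad S(X)=\sum_ae^{\Phi(a)}X^{a_1},
\]
where
\[
\Phi=\ii(\Lambda-j)(u-\ii\alpha)-\Lambda(u-\ii\alpha)^2-2\Lambda\big((1+u^2)^dv-u^d\big)^2 .
\]
This is a polynomial in $a$ of the fixed even degree $4d+2$. Let $P=\re S$.

\begin{itemize}
\item \textbf{The roots.}
Put $\xi_l=e^{\pi l/(\omega M)}$ for $0\le l\le N$. By Proposition \ref{Prop::Signs}, we have $(-1)^lP(\xi_l)>0$. Also
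\[
1=\xi_0<\dots<\xi_N\le e^{\rho/M}\le1+2\rho/M\le1+\delta^{d+1}\le1+D^{-A}.
\]
So $P$ is nonzero and has at least $N$ distinct roots in $[1,1+D^{-A}]$. For large $D$ we have $N\ge D^{1-\eps}$.

\item \textbf{The first presentation.}
Write $D=2^\ell$. Proposition \ref{Prop::Phase} and Lemma \ref{Lem::Real} give a real $(2^Rm,R,t)$-presentation of $P$, of degree less than $D$. Here $2^R\le\ell$ and $\log t=O(\ell/\sqrt{\log\ell})$. So the logarithm of the size is $O(\ell\sqrt{\log\log\ell/\log\ell})$, which proves (1).

\item \textbf{The second presentation.}
Fix $r$. Split the $R$ factors of each product into $r$ groups of at most $\lceil R/r\rceil$ factors, and multiply out each group. The number of products and the degree are unchanged. Each new factor has at most
\[
t^{\lceil R/r\rceil}\le2^{(\ell+\sqrt\ell)(1/r+1/R)}=D^{1/r+o(1)}
\]
terms. This proves (2). \qedhere
\end{itemize}
\end{proof}

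\begin{proof}[\bf Proof of Corollary \ref{Cor::Pieces}]
Keep $P$ and the points $\xi_l$ from the previous proof. For each even $l$ with $0<l<N$, let $J_l$ be the component of $\{P>0\}$ containing $\xi_l$. It is an open interval inside $(\xi_{l-1},\xi_{l+1})$, and $P$ vanishes at its endpoints. For large $D$ there are at least $D^{1-\eps}$ such intervals, and they are pairwise disjoint.

Let $f=P(X_1)\cdots P(X_n)-\eta$, where $0<\eta<\min_l|P(\xi_l)|^n$. This polynomial has a presentation of size $D^{o(1)}$, and its degree in each variable is less than $D$. In each box $J_{l_1}\times\dots\times J_{l_n}$, it is positive at $(\xi_{l_1},\dots,\xi_{l_n})$ and equals $-\eta$ on the boundary. So its zero set in the box is nonempty, compact, and a union of pieces of $Z_+(f)$. There are at least $D^{n(1-\eps)}$ such disjoint boxes.
\end{proof}

\end{document}
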